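\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\numberwithin{definition}{section}
\allowdisplaybreaks
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{$c_2$ Invariants of Toroidal Grids at Odd Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chorney and Yeats proved that every decompleted non-skew toroidal grid has $c_2^{(2)}=0$, and asked what happens at odd primes.
We show that the vanishing extends to all primes for the product of a triangle with any cycle, and to every prime dividing both side lengths for a general grid. We also show that it does not extend to all grids and all primes: the $4\times 18$ grid, and infinitely many others, have $c_2^{(3)}=1$.
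\end{abstract}
\maketitle

\section{Introduction}
Deleting a vertex from a connected 4-regular graph $\Gamma$ leaves a Feynman graph of $\phi^4$ theory, called a decompletion of $\Gamma$. When $\Gamma$ is vertex transitive the choice of vertex is immaterial, and the result is denoted $\widetilde\Gamma$.

\begin{definition}
Let $G$ be a connected graph on three or more vertices, and let $\Psi_G=\sum_T\prod_{e\notin T}\alpha_e$, summed over spanning trees, be its \textbf{Kirchhoff polynomial}. If $\Psi_G$ has $[\Psi_G]_p$ zeros over $\F_p$, then the \textbf{$c_2$ invariant} of $G$ at the prime $p$ is
\[c_2^{(p)}(G)=[\Psi_G]_p/p^2 \bmod p.\]
\end{definition}

Schnetz \cite{Sch11} introduced this invariant as an arithmetic counterpart of the Feynman period. Its vanishing at every prime is expected to signal that the period has less than maximal transcendental weight, see \cite{BS,BY}.

\begin{definition}
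For $k,m\geq3$ and $l\geq 0$, the \textbf{toroidal grid} $\Gamma(k,l,m)$ is the quotient of the square lattice graph on $\Z^2$ by the translations $(k,0)$ and $(l,m)$. The \textbf{non-skew} grid $\Gamma(k,0,m)$ is the Cartesian product of cycles $\gamma_k\times\gamma_m$.
\end{definition}

Chorney and Yeats \cite[Section 3]{CY} used reflections to prove that $c_2^{(2)}=0$ for all decompleted non-skew grids. They left open whether these graphs have $c_2^{(p)}=0$ for $p>2$, which was known only for $\gamma_3\times\gamma_3$. Yeats \cite{Y18} doubted that they all do, and proposed $p=3$ as a test. The exhaustive computations in \cite{HSSY,Sch21} reach eleven loops, so they include only $\gamma_3\times\gamma_3$ and $\gamma_3\times\gamma_4$. Infinite families which are understood at all primes include the hourglass chains of Schnetz and Yeats \cite{SY} and the zigzags. The latter are decompleted circulant graphs, and satisfy \cite{Y16}
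\begin{equation}\label{eq zigzag}
c_2^{(p)}(\widetilde C_n(1,2))=-1\qquad\text{for all $p$ and all $n\geq5$.}
\end{equation}
We prove the following.

\begin{theorem}\label{thm main}
Let $p$ be an odd prime.
\begin{enumerate}
\item For every $m\geq3$,
\[c_2^{(p)}(\widetilde\Gamma(3,l,m))=\begin{cases}0&\text{if }3\mid l,\\ -\left(\frac{-3}{p}\right)&\text{if }3\nmid l,\end{cases}\]
where $\left(\frac{\cdot}{p}\right)$ is the Legendre symbol.
\item $c_2^{(p)}(\widetilde\Gamma(k,l,m))=0$ whenever $p\mid\gcd(k,l,m)$. The same holds if $k=p^a$ and $m\geq4$, or if $k=2p^a$ and $m\geq7$, where $a\geq1$.
\item $c_2^{(3)}(\widetilde\Gamma(4,0,9n))$ is $1$ if $n$ is even and $0$ if $n$ is odd.
\end{enumerate}
\end{theorem}

Together with the result of \cite{CY}, the first part shows that the decompletion of $\gamma_3\times\gamma_m$ has $c_2^{(p)}=0$ for every $m$ and every prime. The second gives the same for $\gamma_k\times\gamma_m$ at every prime dividing $2\gcd(k,m)$. The third answers the question of Chorney and Yeats in the negative.

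Our starting point is the formula of Panzer and Yeats \cite{PY} for $c_2$ in terms of the Martin invariant. In Section~\ref{sec circuit} we turn it into a formula for $c_2^{(p)}$ as a Taylor coefficient of the circuit partition polynomial modulo $p$. This involves neither a decompletion nor a division by $p$, so translations of the grid can be used to cancel terms. Section~\ref{sec transfer} factors the operator which adds a row to a grid. The three parts of Theorem~\ref{thm main} are then proved in Sections~\ref{sec three}, \ref{sec covers} and~\ref{sec four}.

\section{Circuit partitions}\label{sec circuit}
Throughout, $p$ is an odd prime and $r=p-1$. Graphs may have loops and parallel edges, and $\Gamma^{[r]}$ is $\Gamma$ with each edge replaced by $r$ parallel copies. A \textbf{$p$-fold edge} is a set of $p$ edges joining the same two distinct vertices.

\begin{definition}
Let $H$ be a graph with even degrees. A \textbf{transition} at a vertex is a perfect matching of the half-edges there. A choice of one transition at each vertex partitions the edges into circuits, and the \textbf{circuit partition polynomial} $J(H)$ is the sum of $N^{\#\text{circuits}}$ over all such choices.
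\end{definition}

For a transition $\tau$ at $v$, let $H_\tau$ be obtained by removing $v$ and splicing the matched edges. Then $J(H)=\sum_\tau N^{o(\tau)}J(H_\tau)$, where $o(\tau)$ counts the circuits formed entirely from loops at $v$, which are discarded. We call this \textbf{expanding} at $v$.

The \textbf{Martin invariant} $M(H)$ is an integer defined for regular graphs of even degree with at least three vertices. It is $0$ if $H$ has a loop and $1$ if $H$ is loopless with three vertices. Otherwise $M(H)=\sum_\tau M(H_\tau)$, at any vertex. See \cite{LV,PY}.

\begin{theorem}[{Panzer and Yeats \cite[Theorem 6.2]{PY}}]\label{thm PY}
If $\Gamma$ is 4-regular with at least six vertices, then $c_2^{(p)}(\Gamma\backslash v)\equiv M(\Gamma^{[r]})/(3p)\bmod p$ for each vertex $v$.
\end{theorem}

From now on $J(H)$ is regarded as an element of $\F_p[N]$. Put $\nu=N-6$, and write $\ord$ for the order of vanishing at $\nu=0$. We will use two observations repeatedly.
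\begin{itemize}
\item A loop at a vertex of degree $d$ can be removed at the cost of a factor $N+d-2$. Indeed, it is either a circuit by itself or is inserted, in one of two directions, into one of $(d-2)/2$ matched pairs.
\item If $H$ has a $p$-fold edge then $J(H)=0$. Indeed, cycling these $p$ edges fixes no transition at an endpoint, since a fixed transition would have to match $p$ half-edges among themselves.
\end{itemize}
Let $K=K_5^{[r]}$. This is the only $4r$-regular graph on five vertices with neither a loop nor a $p$-fold edge. Put $\kappa=6$ if $p\geq5$ and $\kappa=5$ if $p=3$.

\begin{lemma}\label{lem five}
We have $\ord J(K)=\kappa$, while $\ord J(H)>\kappa$ for every other $4r$-regular graph $H$ on five vertices.
\end{lemma}
\begin{proof}
For even $d\leq4r$ let $P(d)=N(N+2)\cdots(N+d-2)$ and $\omega(d)=\ord P(d)$. The only factors which can equal $\nu$ are $N+2p-6$ and $N+4p-6$. Hence $\omega(4r)=2$, $\omega(d)\leq1$ for $d<4r$, $\omega(3r)=\omega(2r)=1$, and $\omega(r)=6-\kappa$.

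When we expand $K_n^{[r]}$ at a vertex, any new edge other than a loop creates a $p$-fold edge. The number of transitions creating only loops is $((r-1)!!)^{n-1}$, which is prime to $p$. So $J(K)$ is a nonzero constant times
\[\left(\frac{P(4r)}{P(3r)}\right)^4\left(\frac{P(3r)}{P(2r)}\right)^3\left(\frac{P(2r)}{P(r)}\right)^2P(r),\]
which has order $\kappa$.

Next, suppose a graph has two vertices of degrees $d,d'\leq4r$, and expand at all the others. A resulting graph with $s\leq r$ edges between the two vertices has $J=(s-1)!!\,P(d)P(d')/P(s)$, and one with $s>r$ has $J=0$. So the original graph has order at least $\omega(d)+\omega(d')-\omega(r)$.

Now let $H$ be $4r$-regular on $n$ vertices with no $p$-fold edge, and let $H'$ be $H$ without its loops. Let $\omega_1\geq\dots\geq\omega_n$ be the values of $\omega$ on the degrees of $H'$. Then
\[\ord J(H)=\sum_i(2-\omega_i)+\ord J(H')\geq 2n-\omega_3-\dots-\omega_n-\omega(r).\]
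For $n=3$ the degrees of $H'$ are at most $2r$. Thus every $4r$-regular graph on three vertices has order at least $5-\omega(r)=\kappa-1$. For $n=5$ and $\omega_3\leq1$ the bound is at least $\kappa+1$. Finally let $n=5$ and $\omega_3=2$. Then $H'$ has three vertices of degree $4r$, and expanding at the other two gives $\ord J(H')\geq\kappa-1$. If $H\neq K$, some two vertices are joined by fewer than $r$ edges. Both carry loops, so $\sum(2-\omega_i)\geq2$.
\end{proof}

By expansion, for any $4r$-regular $H$ with at least five vertices there is a unique $c(H)\in\F_p$ such that
\[J(H)\equiv c(H)J(K)\mod \nu^{\kappa+1}.\]
On graphs with six or more vertices, $c$ obeys the expansion rule with $N=6$. It vanishes on graphs with a $p$-fold edge. It also vanishes on graphs with a loop, as we may expand down to five vertices while keeping the loop.

\begin{example}\label{eg prism}
Take two triangles $a_1a_2a_3$ and $a'_1a'_2a'_3$ and the edges $a'_ia_i$, all with multiplicity $r$. Add each $a'_ia_{i+1}$ with multiplicity $j$ and each $a'_ia_{i-1}$ with multiplicity $r-j$. A transition at $a'_3$ gives $K$ exactly when it creates $j$ copies of each of $a'_1a_3$, $a'_2a_1$ and $r-j$ copies of each of $a'_1a_2$, $a'_2a_3$. So this graph has
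\[c=\frac{r!^3\,j!\,(r-j)!}{j!^2\,(r-j)!^2}=\binom rj=(-1)^j .\]
For $j=0$ it is $C_6(1,2)^{[r]}$, where $C_6(1,2)$ is the octahedron.
\end{example}

\begin{proposition}\label{prop c}
If $\Gamma$ is 4-regular with at least six vertices, then $c_2^{(p)}(\Gamma\backslash v)=-c(\Gamma^{[r]})$.
\end{proposition}
\begin{proof}
That $p$-fold edges can be ignored in the Martin recursion is observed in \cite{PY}. We include the details in the form that we need.

In a loopless $4r$-regular graph on four vertices, opposite edges have equal multiplicities $m_1,m_2,m_3$, with sum $4r$. One expansion gives $M=\prod_i m_i!/(2r-m_i)!$, or $M=0$ if some $m_i>2r$. The exponent of $p$ in this product is $\#\{i:m_i>r\}-\#\{i:m_i<r\}$. This is positive, since some $m_i$ exceeds $r$, and if one is less than $r$ then both others exceed $r$. So $p\mid M$ on four vertices.

At an end of a $p$-fold edge, the transitions fall into classes of size $p$ giving isomorphic graphs. Hence $p^2\mid M(H)$ for all $H\neq K$ on five vertices. By expansion, $M(H)/p\equiv c(H)M(K)/p\bmod p$ for all $H$ with at least five vertices. For $p\geq5$, Theorem~\ref{thm PY} now says that $c_2^{(p)}(\Gamma\backslash v)$ is a fixed multiple of $c(\Gamma^{[r]})$. The multiple is $-1$ by \eqref{eq zigzag} and Example~\ref{eg prism}.

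Let $p=3$. One expansion gives $M(K)=12\cdot24+48\cdot36=2016$, so $9\mid M$ on five or more vertices. It follows that $27\mid M$ on graphs with a triple edge and at least six vertices. On graphs with at least six vertices, $\eta=M/9+c\in\F_3$ therefore vanishes in the presence of a loop or a triple edge. It suffices to show that $\eta(H)=0$ for the remaining 8-regular graphs $H$ on six vertices.

\medskip
\noindent\textbf{Case 1.} Two vertices of $H$ are not adjacent.
Both are doubly joined to the other four, on which the multiplicities of opposite edges are $(2,2,0)$ or $(2,1,1)$. Call these graphs $H_1$ and $H_2$. The first is $C_6(1,2)^{[2]}$, so $\eta(H_1)=0$ by Theorem~\ref{thm PY}, \eqref{eq zigzag} and Example~\ref{eg prism}. Now add a perfect matching to the larger side of $K_{3,4}$ and double all edges. Expanding on the smaller side gives $\eta=8\eta(H_1)+16\eta(H_2)$. Expanding on the larger side always creates a loop or a triple edge. Hence $\eta(H_2)=0$.

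\medskip
\noindent\textbf{Case 2.} All vertices of $H$ are adjacent.
A vertex $s$ then has single edges to two vertices $t,u$ and double edges to the others, $b_1,b_2,b_3$. Subdivide one copy of each of $st$, $su$, $b_1b_2$, $b_2b_3$, and identify the four new vertices. Expanding at the new vertex gives $4\eta(H)$. Expanding at $u$ leaves $s$ and $t$ non-adjacent, and so gives $0$ by Case 1.
\end{proof}

\section{The transfer operator}\label{sec transfer}
For a polynomial in $x=(x_1,\dots,x_n)$, let $[x^r]$ denote the coefficient of $x_1^r\cdots x_n^r$. If $F$ is a form over $\F_p$ of degree $jr$, where $1\leq j\leq n$, then summing monomials as in the Chevalley--Warning theorem gives
\begin{equation}\label{eq CW}
\sum_{x\in\PP^{n-1}(\F_p)}F(x)=(-1)^{n-1}[x^r]F,
\end{equation}
which is zero for $j<n$. For a form of degree $nr$ and a square matrix $A$, over any commutative $\F_p$-algebra, we also have (see Glynn \cite{Glynn})
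\begin{equation}\label{eq Glynn}
[x^r]F(Ax)=(\det A)^r\,[x^r]F(x).
\end{equation}
It is enough to check this for diagonal and elementary matrices. For the latter, use $[x^r]F=(-1)^n\partial_1^r\cdots\partial_n^rF$ and $\partial_i^p=0$.

Write the coordinates of $b\in\Lambda^2\Z^4$ as $u=(b^{12},b^{13},b^{14})$ and $v=(b^{34},-b^{24},b^{23})$. The Pl\"ucker quadric is $Q(b)=\sum u_iv_i$, and its bilinear form $b\cdot b'=\sum(u_iv'_i+u'_iv_i)$ satisfies $(Z_1\wedge Z_2)\cdot(Z_3\wedge Z_4)=\det(Z_1,\dots,Z_4)$. The projective zeros of $Q$ are the lines of $\PP^3$, and two lines meet exactly when $b\cdot b'=0$.

Let $\E_b$ be the linear functional which sends $\prod(u_iv_i)^{n_i}$ to $\prod n_i!$ and all other monomials to zero. This is a formal Gaussian integral, and Wick's formula says that $\E_b\prod_i(b\cdot a_i)$ is the sum over perfect matchings of the products of the $a_i\cdot a_j$. So if we encode a graph by assigning a vector to each vertex and a factor $b\cdot b'$ to each edge, then $\E_b$ is expansion at the vertex $b$, with $N=6$. This is the usual description of $J$ by the $O(N)$ model, see \cite{PY}.

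If $F$ is a form of degree $4r$, then modulo $p$
\begin{equation}\label{eq lines}
\E_bF=[b^r]\,Q^rF=\sum_{\text{lines }b\text{ of }\PP^3(\F_p)}F(b).
\end{equation}
The first equality follows on monomials from $n!\,(r-n)!\equiv(-1)^{n+1}$. The second is \eqref{eq CW} applied to $F-Q^rF$. The same argument shows that forms of degree $r$, $2r$ or $3r$ sum to zero over the lines.

\begin{definition}
Let $\mathcal P_k$ consist of the integer polynomials in $b_1,\dots,b_k$ which are homogeneous of degree $r$ in each $b_i$, with indices read modulo $k$. The \textbf{transfer operator} on $\mathcal P_k$ is
\[(Tf)(a_1,\dots,a_k)=\E_{b_1}\cdots\E_{b_k}\,f(b_1,\dots,b_k)\prod_i(b_i\cdot b_{i+1})^r(b_i\cdot a_i)^r .\]
\end{definition}

Thus $T$ expands one row of a grid. It is a finite analogue of the graph-building operator for fishnet integrals \cite{GK}. Let $\mathcal A_k$ be the reduction of $\mathcal P_k$ modulo $p$ and the $Q(b_i)$. By \eqref{eq lines}, $T$ kills multiples of $Q(b_i)$ modulo $p$, so it acts on $\mathcal A_k$. We use the affine chart in which the line $b_i$ is parametrized by
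\begin{equation}\label{eq chart}
Z_i=(1,\ t_i,\ w_i+t_iz_i,\ \bar z_i+t_i\bar w_i),
\end{equation}
so that $(b^{12},b^{13},b^{14},b^{23},b^{24},b^{34})=(1,z,\bar w,-w,-\bar z,w\bar w-z\bar z)$. An element of $\mathcal A_k$ has degree at most $r$ in each chart coordinate, and so is determined by its values on lines over $\F_p$.

We define three more operators on $\mathcal A_k$. The shift is $(Sf)(b_1,\dots,b_k)=f(b_2,\dots,b_k,b_1)$. The involution $\sigma$ exchanges $w_i$ and $\bar w_i$ for all $i$. It comes from a reflection preserving $Q$, so it exchanges the two families of planes on the quadric: the lines through a point go to the lines in a plane. Lastly, with $Z_i$ as in \eqref{eq chart}, put
\[Df=[t^r]\,f(Z_1\wedge Z_2,\ Z_2\wedge Z_3,\ \dots,\ Z_k\wedge Z_1).\]
This is an analogue of the Penrose transform. To see that $Df\in\mathcal A_k$, let $F$ be a form of degree $2r$. By \eqref{eq Glynn}, the coefficient of $s^rt^r$ in $F(sZ+tZ')$ is invariant under $SL_2$ acting on the pair $(Z,Z')$. By the first fundamental theorem of invariant theory, which holds in all characteristics \cite{DP}, it is a form of degree $r$ in $Z\wedge Z'$. This description also shows that $D$ commutes with the algebraic group $SL_4$. Both $D$ and $\sigma$ commute with $S$.

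\begin{proposition}\label{prop factor}
On $\mathcal A_k$ we have $T=S^{-1}(D\sigma)^2$.
\end{proposition}
\begin{proof}
Evaluate $Tf$ at lines $a_i$ over $\F_p$, and use \eqref{eq lines} to write it as a sum over lines $b_i$. We may replace the $2k$ edge factors $(b\cdot b')^r$ by $(b\cdot b')^r-1$, because each new term has degree $r$, $2r$ or $3r$ in some $b_i$. Modulo $p$, the number of common points of two lines is $1-(b\cdot b')^r$, and so is the number of common planes. Therefore
\[(Tf)(a)=\sum_{\text{points }Z_i\in a_i}\ \ \sum_{\text{planes }\Pi_i\ni Z_i,Z_{i+1}}\ \ \sum_{b_i:\ Z_i\in b_i\subseteq\Pi_{i-1}\cap\Pi_i}f(b_1,\dots,b_k).\]
If $\Pi_{i-1}=\Pi_i$ then $b_i$ runs over a $\PP^1$, and the inner sum vanishes by \eqref{eq CW}. So in all cases the inner sum is $f$ evaluated at the Pl\"ucker vectors of the $\Pi_{i-1}\cap\Pi_i$, given by their usual bilinear formula. This has degree $2r$ in each $\Pi_i$. If $Z_i=Z_{i+1}$ then $\Pi_i$ runs over a $\PP^2$, and the middle sum vanishes. In all cases, then, \eqref{eq CW} identifies the middle sum as the value of $(-1)^k\sigma D\sigma S^{-1}f$ at the vectors $Z_i\wedge Z_{i+1}$. The outer sum applies $(-1)^kD$.
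\end{proof}

\section{Grids built from 3-cycles}\label{sec three}
Write $[x,x']$ for the determinant of two vectors in the plane. Let $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$, so that $[e_i,e_{i+1}]=1$. Put $x_i=(b_i^{12},b_i^{13})$ and $f_0=\prod_i[e_i,x_i]^r\in\mathcal A_3$. The next lemma is the reason that the length of the grid does not matter.

\begin{lemma}\label{lem fixed}
Let $A=\sum_i t_it_{i+1}[x_i,x_{i+1}]$. For all $n\geq1$,
\[T^nf_0=[t^r]\,A^r\Big(\sum_it_i[x_i,e_i]\Big)^r .\]
\end{lemma}
\begin{proof}
Suppose $f\in\mathcal A_3$ depends only on the $x_i$. Then $\sigma f=f$. In the definition of $Df$ only the terms of top degree in $t$ contribute, so the $w_i$ drop out. Thus $U=SD$ acts on such polynomials by
\[Uf=[t^r]f(E_1,E_2,E_3),\qquad E_i=t_{i+1}x_{i+1}-t_{i-1}x_{i-1}.\]
Since $S^3=1$, Proposition~\ref{prop factor} gives $Tf=U^2f$. Note that $\sum E_i=0$ and $[E_i,E_{i+1}]=A$.

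Using $(X-Y)^r=\sum_jX^jY^{r-j}$ we find
\[Uf_0=\Big(\prod_i[e_i,x_{i+1}]-\prod_i[e_i,x_{i-1}]\Big)^r.\]
Substitute $E_i$ for $x_i$, writing $E_1=(\alpha,\gamma)$ and $E_2=(\beta,\delta)$. The expression in parentheses becomes
\[\delta(\alpha+\beta)(\alpha-\gamma)-\alpha(\gamma+\delta)(\beta-\delta)=(\alpha\delta-\beta\gamma)(\alpha+\delta)=A\sum_it_i[x_i,e_i].\]
This proves the case $n=1$.

It remains to show that $U$ fixes $[t^r]A^rF(E_1,E_2)$ for every form $F$ of degree $r$ in $\alpha,\beta,\gamma,\delta$. Multiples of $\alpha\delta-\beta\gamma$ in $F$ contribute nothing, because every monomial of $A^p$ contains a $p$th power of some $t_i$. Modulo this determinant, $F$ is a form of bidegree $(r,r)$ on $\PP^1\times\PP^1$. As $r<p$, binary forms of degree $r$ are spanned by powers of linear forms. We may therefore take $F=F_0(\lambda(E_1),\lambda(E_2))$, where $\lambda$ is a nonzero linear form and $F_0$ is a binary form of degree $r$. Then $[t^r]A^rF=Uh$, where
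\[h=F_0\big(\lambda(x_1)[x_2,x_3],\ \lambda(x_2)[x_3,x_1]\big).\]
So it suffices to prove $Uh=h$. Since $U$ commutes with $SL_2$, we may assume that $\lambda$ is the first coordinate, and set $x_i=(1,z_i)$. By \eqref{eq Glynn} we may also substitute $t=(s_0+s_1,s_0+s_2,s_0)$. Then $F=F_0(s_2,-s_1)$ is free of $s_0$, while $A$ is linear in $s_0$ with coefficient $s_1(z_2-z_3)-s_2(z_1-z_3)$. Hence
\[Uh=[s_1^rs_2^r]\big(s_1(z_2-z_3)-s_2(z_1-z_3)\big)^rF_0(s_2,-s_1)=F_0(z_2-z_3,\,z_3-z_1)=h.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(1)]
Keep two neighbouring rows $a_1a_2a_3$ and $a'_1a'_2a'_3$ of $\Gamma(3,l,m)^{[r]}$. Label them so that the vertical path from $a'_i$ through the other $m-2$ rows ends at $a_i$, while $a'_i$ is adjacent to $a_{i+l}$. Expand at all the other vertices with $N=6$. The new edges are recorded by a polynomial $X$ in the scalar products of the six remaining vertices. As a function of six vectors, $X$ is $T^{m-2}$ applied to $\prod_i(a'_i\cdot b_i)^r$ and evaluated at $(a_1,a_2,a_3)$.

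A monomial of $X$ containing $a_i\cdot a_j$, $a'_i\cdot a'_j$ or $a'_i\cdot a_{i+l}$ gives a graph with a loop or a $p$-fold edge. The other monomials are $\prod_i(a'_i\cdot a_{i+l+1})^j(a'_i\cdot a_{i+l-1})^{r-j}$, and these give $c=(-1)^j$ by Example~\ref{eg prism}. So $c(\Gamma(3,l,m)^{[r]})$ is the value of $X$ when $a'_i\cdot a_{i+l\pm1}=\pm1$ and all other scalar products are zero.

These values are realized by vectors. Define $a'_i$ by $a'_i\cdot b=[e_i,(b^{12},b^{13})]$, and let $a_{i+l}$ have $(b^{12},b^{13})=e_i$ and all other coordinates zero. Hence $c(\Gamma(3,l,m)^{[r]})$ is the value of $T^{m-2}f_0$ at $x_{i+l}=e_i$.

If $3\mid l$ then every $[x_i,e_i]$ is zero, and so is $c$ by Lemma~\ref{lem fixed}. Otherwise the $[x_i,e_i]$ are all $1$ or all $-1$, and
\[c=[t^r](t_1t_2+t_2t_3+t_3t_1)^r(t_1+t_2+t_3)^r=[t_1^rt_2^r](t_1^2+t_1t_2+t_2^2)^r=(-3)^{r/2}.\]
Here we used \eqref{eq Glynn} twice, first to replace $t_3$ by $t_1+t_2+t_3$ as a variable, and then on the two linear factors of $t_1^2+t_1t_2+t_2^2$ over $\overline\F_p$. Euler's criterion and Proposition~\ref{prop c} finish the proof.
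\end{proof}

\section{Translations of prime power order}\label{sec covers}
Suppose an abelian $p$-group $A$ acts on a graph $H$, freely on the vertices. As $|A|$ is odd, it also acts freely on the edges. Modulo $p$, only the $A$-invariant choices of transitions contribute to $J(H)$, and these are the lifts of the choices of transitions on $H/A$. Going once around a circuit of $H/A$ moves a lift by some element of $A$. If this element has order $d$, then the circuit lifts to $|A|/d$ circuits of $H$.

\begin{proposition}\label{prop rank two}
If $(\Z/p)^2$ acts on a 4-regular graph $\Gamma$, freely on the vertices, then $c_2^{(p)}(\Gamma\backslash v)=0$.
\end{proposition}
\begin{proof}
Each circuit of the quotient lifts to $p$ or $p^2$ circuits. So $J(\Gamma^{[r]})$ is a polynomial in $N^p=\nu^p+6$. Since $p\nmid\kappa$, its coefficient of $\nu^\kappa$ is zero. Now apply Proposition~\ref{prop c}.
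\end{proof}

For cyclic groups we need more bookkeeping. A \textbf{labelled graph} has oriented edges with labels in $\F_p[g,g^{-1}]$, where reversing an edge replaces $g$ by $g^{-1}$ in its label. The label of a circuit is the product of the labels along it. For $q=p^a$ and variables $\xi_1,\xi_2,\xi_3$, define linear maps by
\[\tr_q(g^j)=N^{\gcd(j,q)},\qquad \tr_\xi(g^j)=\sum_{i=1}^3(\xi_i^j+\xi_i^{-j}).\]
Define $J_q$ and $J_\xi$ in the same way as $J$, but giving a circuit with label $f$ the weight $\tr_qf$ or $\tr_\xi f$. Both are multilinear in the edge labels.

If $A=\Z/q$, choose a lift of each vertex of $H/A$, and label an edge by $g^j$ if its lift runs from a chosen vertex to the $j$th translate of a chosen vertex. The discussion above says that $J(H)=J_q(H/A)$. On the other hand, let $g$ act on $\Lambda^2$ by $u_i\mapsto\xi_iu_i$, $v_i\mapsto\xi_i^{-1}v_i$. By Wick's formula, $J_\xi$ is obtained by applying $\E$ at all vertices to the product of the edge factors $b\cdot f(g)b'$.

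Put $\theta=g+g^{-1}-2$ and $\theta_i=\xi_i+\xi_i^{-1}-2$. The following rules apply to both $J_q$ and $J_\xi$.
\begin{enumerate}
\item[(a)] A $p$-fold edge whose edges have the same orientation and label gives zero, as before.
\item[(b)] The label $f(g)$ of a loop may be replaced by $(f(g)+f(g^{-1}))/2$, which is a polynomial in $\theta$. To see this, exchange the two half-edges.
\item[(c)] A loop labelled $1$ at a vertex of degree $4r$ can be removed at the cost of a factor $\tr(1)+4r-2$. This is $\nu^q$ for $J_q$ and $0$ for $J_\xi$.
\item[(d)] If a vertex has $p$ loops with the same label $f$, then $\nu^q\mid J_q$ and $J_\xi=0$. Indeed, the transitions fixed by cycling these loops contribute a factor $\tr(f)^p+(p-1)\tr(f^p)$. This is additive in $f$, and the claim is immediate for $f=g^j$.
\end{enumerate}
We also have
\begin{equation}\label{eq depth}
(g-1)^{p^s}\mid f\quad\Longrightarrow\quad \ord\tr_qf\geq p^s,\ \text{ and }\ \tr_qf=0\text{ if }p^s\geq q.
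\end{equation}
This is because $\tr_qf=Nf(1)+\sum_{i=1}^a(\nu^{p^i}-\nu^{p^{i-1}})\epsilon_i(f)$, where $\epsilon_i(f)$ is the constant term of $f$ reduced modulo $g^{p^i}-1=(g-1)^{p^i}$.

Let $V=\prod_{i<j}(\theta_i-\theta_j)$.

\begin{proposition}\label{prop cover}
For every $4r$-regular labelled graph $H$ there is a symmetric polynomial $F(\theta_1,\theta_2,\theta_3)$ with $J_\xi(H)=V^rF$. If $q\geq7$, then
\[J_q(H)\equiv F(0)J(K)\mod\nu^{\kappa+1}.\]
In particular, if $q\geq7$ and $H$ is the quotient of $\Gamma^{[r]}$ by a free action of $\Z/q$, then $c_2^{(p)}(\Gamma\backslash v)=-F(0)$.
\end{proposition}
\begin{proof}
Expand at all vertices but one. A circuit with label $f$ which is completed in this process contributes $\tr_qf\equiv6f(1)\bmod\nu$ to $J_q$. To $J_\xi$ it contributes a symmetric polynomial in the $\theta_i$ with the same constant term. So by (b) we may assume that $H$ is one vertex with loops labelled $\theta^{n_1},\dots,\theta^{n_{2r}}$. By (c) and (d) we may also assume that all $n_j\geq1$ and that no value occurs more than $r$ times. Then $\sum n_j\geq3r$, with equality only if $1$ and $2$ each occur $r$ times.

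Let $L_n=\sum_i\theta_i^ns_i$, where $s_i=u_iv_i$. By \eqref{eq lines}, $J_\xi(H)=[s^r]L_0^r\prod_jL_{n_j}$. Reducing $\theta^n$ modulo $\prod_i(\theta-\theta_i)$ expresses $L_n$ as a combination of $L_0,L_1,L_2$ with symmetric polynomials as coefficients. Taking $L_0,L_1,L_2$ as variables, \eqref{eq Glynn} gives
\begin{equation}\label{eq F}
J_\xi(H)=V^rF,\qquad F=[L_1^rL_2^r]\prod_jL_{n_j}.
\end{equation}
Here $F$ is homogeneous of degree $\sum n_j-3r$.

If $\sum n_j=3r$ then $F=1$. The quotient of $C_q(1,2)^{[r]}$ has $r$ loops labelled $g$ and $r$ labelled $g^2$, which (b) turns into $1+\theta/2$ and $1+2\theta+\theta^2/2$. By (c) and (d), $J_q(H)\equiv J(C_q(1,2)^{[r]})\bmod\nu^q$. The claim now follows from \eqref{eq zigzag} and Proposition~\ref{prop c}.

If $\sum n_j>3r$ then $F(0)=0$, and we must show that $\ord J_q(H)>\kappa$. Say that a circuit labelled $\theta^n$ has size $n$. As $\theta=(g-1)^2/g$, \eqref{eq depth} shows that its weight has order at least $1$, at least $p$ if $n>r/2$, and at least $p^2$ if $2n\geq p^2$. Consider a term of order at most $\kappa$. It has at most six circuits, so one of them has size greater than $r/2$.
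\begin{itemize}
\item For $p\geq7$ this is already impossible.
\item For $p=3$ that circuit has size at most $4$, and there are at most two others, each of size $1$. This contradicts $\sum n_j>6$.
\item For $p=5$ that circuit has size at most $12$, so there is exactly one other circuit, of size at most $2$. The large circuit therefore uses $s\geq6$ of the eight loops. These loops can be joined into one circuit in $2^{s-1}(s-1)!\equiv0\bmod5$ ways, so such terms cancel.\qedhere
\end{itemize}
\end{proof}

\begin{example}
We have $g^i+g^{-i}=2+i^2\theta+\frac{i^2(i^2-1)}{12}\theta^2+\cdots$. So if $q\geq7$ is a power of $p$, then \eqref{eq F} and \eqref{eq Glynn} give
\[c_2^{(p)}(\widetilde C_q(i,j))=-\left(i^2j^2(j^2-i^2)/12\right)^{p-1}\]
for every connected 4-regular circulant on $q$ vertices. Thus Proposition~\ref{prop rank two} has no analogue for cyclic groups.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm main}(2)]
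If $p\mid\gcd(k,l,m)$, then the translations by $(k/p,0)$ and $(l/p,m/p)$ generate a group $(\Z/p)^2$, and Proposition~\ref{prop rank two} applies.

Otherwise let $q=p^a$, and let $H$ be the quotient of $\Gamma(k,l,m)^{[r]}$ by the group of horizontal translations of order $q$. If $k=2q$, each row of $H$ consists of two vertices joined by $r$ edges labelled $1$ and $r$ edges labelled $g$. By (a), these labels $g$ may be replaced by $g-1$. This gives $rm>6r$ factors of $g-1$ in all. If $k=q$, each row is a vertex with $r$ loops, whose labels we may take to be $1+\theta/2$. Multiplying out, each vertex has either a loop labelled $1$ or $2r$ factors of $g-1$, and $2rm>6r$.

In both cases, using (c) in the second, $J_\xi(H)$ vanishes to order greater than $6r$ at $\xi=(1,1,1)$. Since $V^r$ vanishes there to order exactly $6r$, we get $F(0)=0$. This settles $q\geq7$.

If $q<7$ then $q=p$. By \eqref{eq depth}, a circuit containing $j$ factors of $g-1$ then has order at least $j/r$ in $J_q$. For $k=2q$ this gives $\ord J_q(H)\geq m\geq7$. For $k=q$, together with (c), it gives $\ord J_q(H)\geq2m\geq8$. Both bounds exceed $\kappa$.
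\end{proof}

\section{Grids built from 4-cycles}\label{sec four}
In this section $p=3$, $r=2$ and $k=4$. We reduce Theorem~\ref{thm main}(3) to a trace on a space of dimension eleven, and then calculate the trace.

The group $SL_4$ acts on $\mathcal P_4$ through the orthogonal group of $Q$, and commutes with $T$. We write weights as exponents of $\xi_1,\xi_2,\xi_3$, so $b^{12}$, $b^{13}$, $b^{14}$ have weights $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. A highest weight vector is a weight vector fixed by the unipotent group which adds multiples of earlier coordinates of $\Z^4$ to later ones. Let $\mathcal H\subset\mathcal P_4$ be the lattice of highest weight vectors of weight $(4,2,0)$.

\begin{lemma}\label{lem trace}
For $n\geq1$ we have $c_2^{(3)}(\widetilde\Gamma(4,0,9n))=-\Tr(T^n|\mathcal H)\bmod3$.
\end{lemma}
\begin{proof}
Let $H$ be the quotient of $\Gamma(4,0,9n)^{[2]}$ by translation through $n$ rows. Then $J_\xi(H)$ is $\Tr(gT^n|\mathcal P_4)$ modulo $3$. By Proposition~\ref{prop cover} with $q=9$, this is $V^2F$, and $c_2^{(3)}=-F(0)$.

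Every weight $\lambda$ of $\mathcal P_4$ has $\sum|\lambda_i|\leq8$, so $F$ has degree at most $2$ in the $\theta_i$. Consider $F$ as a Laurent polynomial in $\xi$. The cyclic shift of the variables then permutes its non-constant monomials in orbits of size three. So $F(0)$, which is its value at $\xi=(1,1,1)$, equals its constant term.

Now $V$ is the Weyl denominator of $SO_6$, and half the sum of the positive roots is $(2,1,0)$. By the Weyl character formula over $\mathbb Q$, $\Tr(T^n|\mathcal H)$ is the coefficient of $\xi_1^6\xi_2^3$ in $V\Tr(gT^n|\mathcal P_4)$. Modulo $3$ this product is $V^3F$. All exponents in $V^3$ are multiples of $3$, and $\xi_1^6\xi_2^3$ has coefficient $1$ in it. All exponents in $F$ lie between $-2$ and $2$. So this coefficient is also the constant term of $F$.
\end{proof}

In the chart \eqref{eq chart} put
\[x_{ij}=b_i\cdot b_j=(w_i-w_j)(\bar w_i-\bar w_j)-(z_i-z_j)(\bar z_i-\bar z_j),\qquad y_i=z_i-z_{i-1},\]
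and let $\varepsilon$ be the determinant with rows $(1,z_i,w_i,\bar w_i)$ for $i=1,\dots,4$. Define
\begin{gather*}
A_i=x_{i-1,i+1}\,y_iy_{i+1},\qquad O_i=\varepsilon y_i,\\
B=x_{13}y_2y_4,\qquad B'=x_{24}y_1y_3,\qquad C=x_{13}y_1y_3,\qquad C'=x_{24}y_2y_4 .
\end{gather*}

\begin{lemma}\label{lem eleven}
Let $\mathcal W$ be the image of $\mathcal H$ in $\mathcal A_4$, modulo the span of its elements of the form $x_{i,i+1}h(z)$. Then $\mathcal W$ is spanned by the twelve elements above, subject only to $\sum O_i=0$. The operators $D$, $\sigma$, $S$ act on $\mathcal W$, and $\Tr(T^n|\mathcal H)\equiv\Tr(T^n|\mathcal W)\bmod3$ for $n\geq1$.
\end{lemma}
\begin{proof}
Let $f\in\mathcal A_4$ have weight $(4,2,0)$ and be fixed by the unipotent group over $\overline\F_3$. Its weight forces
\[f=\sum_{i,j}f_{ij}(z)w_i\bar w_j+\sum_if_i(z)\bar z_i,\]
with each $f_{ij}$ a quadratic form. Since $f$ is quadratic in each $b_i$, the form $f_{ij}$ contains neither $z_i^2$ nor $z_j^2$.

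The unipotent group contains the simultaneous translations of the chart. So the $f_{ij}$ are polynomials in the differences of the $z_i$, and the matrix $(f_{ij})$ has zero row and column sums. The group also contains the substitutions $(\bar z,\bar w)\mapsto(\bar z+sw,\bar w+sz)$ and $(\bar z,w)\mapsto(\bar z+s\bar w,w+sz)$. These give
\[-f_i=\sum_jf_{ij}z_j=\sum_jf_{ji}z_j .\]
So the matrix determines $f$, and its antisymmetric part annihilates both $(1,1,1,1)$ and $z$. That part is therefore the matrix of $\varepsilon\ell$, for a linear form $\ell$ in the $y_i$. The symmetric part is the matrix of $\sum_{i<j}x_{ij}h_{ij}$, where $h_{ij}=-(f_{ij}+f_{ji})/2$. Hence $f=\varepsilon\ell+\sum x_{ij}h_{ij}$, uniquely. The possible $h_{ij}$ lie in the space with basis $(z_i-z_{i'})(z_j-z_{j'})$, where $i',j'\notin\{i,j\}$.

Conversely, $\varepsilon y_i$ and $x_{ij}(z_i-z_{i'})(z_j-z_{j'})$ homogenize to elements of $\mathcal H$. So the image of $\mathcal H$ consists of all such $f$, and $\mathcal W$ has the stated presentation. The image is preserved by $D$, which commutes with $SL_4$, and visibly by $\sigma$ and $S$. The span of the $x_{i,i+1}h$ is preserved by $\sigma$ and $S$ and killed by $D$, and hence by $T$. Finally $\mathcal H$ is saturated in $\mathcal P_4$, so by \eqref{eq lines} $T$ kills the kernel of $\mathcal H/3\mathcal H\to\mathcal A_4$.
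\end{proof}

The involution $\sigma$ negates the $O_i$ and fixes the other generators. The shift acts by $SA_i=A_{i+1}$, $SO_i=-O_{i+1}$, $B\leftrightarrow B'$ and $C\leftrightarrow C'$. Since $D$ commutes with $S$, the next lemma determines it. Put $A_\pm=A_1\pm A_2+A_3\pm A_4$, $B_\pm=B\pm B'$ and $C_\pm=C\pm C'$.

\begin{lemma}\label{lem D}
In $\mathcal W$,
\begin{align*}
DA_2&=A_+-B_+-C_++O_2-O_4, & DB&=A_--B+C_-,\\
DO_1&=A_4-A_2+O_2+O_4, & DC&=-A_--B_--C'.
\end{align*}
\end{lemma}
\begin{proof}
Let $\phi(f)$ and $\psi(f)$ be the values of $-f_{13}=h_{13}-(z_2-z_4)\ell$ at $z=(0,1,0,0)$ and $z=(0,1,1,0)$ respectively. Then $\phi$ takes the values $-1,-1,1$ on $A_2,O_2,O_3$, and $\psi$ takes the values $-1,-1,1$ on $B,O_2,O_4$. Each vanishes on the other generators. We first calculate $\phi D$ and $\psi D$.

Let $\mu_i=w_i+t_iz_i$, $d_i=t_{i+1}-t_i$ and $\Delta=\det(Z_1,\dots,Z_4)$. Let
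\[\alpha_i=d_{i-1}(\mu_{i+1}-\mu_i)-d_i(\mu_i-\mu_{i-1}),\]
which is the determinant of the first three coordinates of $Z_{i-1},Z_i,Z_{i+1}$. The vector $Z_i\wedge Z_{i+1}$ has $b^{12}=d_i$. On these four lines the chart functions take the values
\[x_{13}=\frac{\Delta}{d_1d_3},\qquad x_{24}=-\frac{\Delta}{d_2d_4},\qquad y_i=\frac{\alpha_i}{d_{i-1}d_i},\qquad \varepsilon=\frac{\Delta\,(\alpha_1+\alpha_3)}{d_1d_2d_3d_4}.\]
For the last of these, multiply row $i$ of $\varepsilon$ by $d_i$ and note that the rows then sum to $(0,0,-\alpha_1-\alpha_3,0)$. After multiplying by $\prod d_i^2$ we obtain $Df=[t^2]\Delta G_f$, with $G_f$ as in the table below.

The coefficient of $\bar w_3$ in $\Delta$ is $-t_3\alpha_1$. So $-(Df)_{13}$ is the coefficient of $t_1^2t_2^2t_3t_4^2$ in $\partial(\alpha_1G_f)/\partial\mu_1$, evaluated at $\mu_i=t_iz_i$. The values needed for this are
\[\begin{array}{c|cccc}
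&\alpha_1&\alpha_2&\alpha_3&\alpha_4\\\hline
\partial/\partial\mu_1&t_4-t_2&d_2&0&d_3\\
z=(0,1,0,0)&t_2d_4&t_2(t_1-t_3)&t_2d_3&0\\
z=(0,1,1,0)&t_2d_4&-t_1d_2&-t_4d_2&t_3d_4
\end{array}\]
For example, $\phi(DA_2)$ is the coefficient of $t_1^2t_3t_4^2$ in $(t_4-t_3)(t_1t_4+t_1t_3-2t_3t_4)(t_1-t_4)^2$, which is $-2$. Likewise $\psi(DA_2)$ is the coefficient of $t_1^2t_2^2t_3t_4^2$ in $-t_4d_2^2d_4^2(2t_1t_2-t_1t_4-t_2t_4)$, which is $-10$. Here are all of the coefficients, before reduction modulo~$3$.
\[\begin{array}{c|c|r|r}
f&G_f&\phi D&\psi D\\\hline
A_1&-\alpha_1\alpha_2d_3^2&3&1\\
A_2&\alpha_2\alpha_3d_4^2&-2&-10\\
A_3&-\alpha_3\alpha_4d_1^2&-2&-2\\
A_4&\alpha_4\alpha_1d_2^2&0&0\\
B&\alpha_2\alpha_4d_2d_4&-2&-2\\
B'&-\alpha_1\alpha_3d_1d_3&-4&0
\end{array}\qquad
\begin{array}{c|c|r|r}
f&G_f&\phi D&\psi D\\\hline
C&\alpha_1\alpha_3d_2d_4&2&4\\
C'&-\alpha_2\alpha_4d_1d_3&1&5\\
O_1&(\alpha_1+\alpha_3)\alpha_1d_2d_3&3&3\\
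O_2&(\alpha_1+\alpha_3)\alpha_2d_3d_4&-2&0\\
O_3&(\alpha_1+\alpha_3)\alpha_3d_4d_1&-2&0\\
O_4&(\alpha_1+\alpha_3)\alpha_4d_1d_2&1&-3
\end{array}\]

Symmetry supplies the rest. Let $R_j$ replace each index $i$ by $j-i$, so that $R_0D=DR_3$. Both reflections act on the $A_i$ by $R_jA_i=A_{j-i}$. Further, $R_0$ acts by $O_i\mapsto O_{1-i}$, $B\leftrightarrow C$, $B'\leftrightarrow C'$, and $R_3$ acts by $O_i\mapsto-O_{-i}$, $B\leftrightarrow C'$, $C\leftrightarrow B'$. It follows that, modulo $3$, in $Df$
\begin{itemize}
\item the coefficient of $A_2$ is $\phi D(f+R_3f)$;
\item the coefficient of $O_2$ minus that of $O_3$ is $\phi D(f-R_3f)$;
\item the coefficient of $B$ is $\psi D(f+S^2f)$, and that of $C$ is $\psi D(R_3f+S^2R_3f)$.
\end{itemize}
Applying these rules to the shifts of $f$ gives all coordinates of $Df$. Substituting from the table gives the four formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(3)]
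We split $\mathcal W$ into four invariant subspaces, and use Lemma~\ref{lem D} to find $T=S^{-1}(D\sigma)^2$ on each.

\medskip
\noindent\textbf{Case 1.} The subspace where $S^2=-1$.
It has basis $X,SX,Y,SY$, where $X=A_2-A_4$ and $Y=O_1-O_3$. We have $DX=SY$ and $DY=X$. So $(D\sigma)^2=-S$ and $T=-1$.

\medskip
\noindent\textbf{Case 2.} The span of $O_1+O_3$.
Here $S=D=1$ and $\sigma=-1$, so $T=1$.

\medskip
\noindent\textbf{Case 3.} The span of $A_+,B_+,C_+$.
Here $S=\sigma=1$, while $DA_+=A_+-B_+-C_+$, $DB_+=-B_+$ and $DC_+=-C_+$. So $T=D^2=1$.

\medskip
\noindent\textbf{Case 4.} The span of $A_-,B_-,C_-$.
Here $\sigma=1$, while $DA_-=0$ and $DC_-=-DB_-=A_-+B_-+C_-$. So $D^2=0$ and $T=0$.

\medskip
Altogether $\Tr(T^n|\mathcal W)=4+4(-1)^n$. By Lemmas~\ref{lem trace} and~\ref{lem eleven}, the $c_2$ invariant at $3$ is $-8\equiv1$ for even $n$ and $0$ for odd $n$.
\end{proof}

\section{Conclusion}
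Chorney and Yeats saw two possibilities for the non-skew toroidal grids: either they form a new family with $c_2=0$, or they form a family in which the vanishing at $2$ does not persist at other primes. Both behaviours occur. The decompletions of $\gamma_3\times\gamma_m$ have $c_2^{(p)}=0$ at every prime, so their periods are expected to have a drop in weight. The decompletions of $\gamma_4\times\gamma_{18n}$ have $c_2^{(2)}=0$ but $c_2^{(3)}=1$.

We have not determined $c_2^{(p)}$ for every grid. In particular, we do not know whether each prime $p\geq5$ has a non-skew grid with $c_2^{(p)}\neq0$, or whether any $\gamma_k\times\gamma_m$ with $k,m\geq4$ has $c_2^{(p)}=0$ at every prime. For the first question, the grids $\gamma_4\times\gamma_{2p^a}$ lie just outside Theorem~\ref{thm main}(2) and are natural candidates. When $p^a\geq7$, Proposition~\ref{prop cover} reduces all of them to one labelled graph on eight vertices.

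\begin{thebibliography}{99}
\bibitem{BS} F.~Brown and O.~Schnetz, \emph{A K3 in $\phi^4$}, Duke Math. J. \textbf{161} (2012). arXiv:1006.4064.
\bibitem{BY} F.~Brown and K.~Yeats, \emph{Spanning forest polynomials and the transcendental weight of Feynman graphs}, Comm. Math. Phys. \textbf{301} (2011).
\bibitem{CY} W.~Chorney and K.~Yeats, \emph{$c_2$ invariants of recursive families of graphs}. arXiv:1701.01208.
\bibitem{DP} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976).
\bibitem{Glynn} D.~G.~Glynn, \emph{The modular counterparts of Cayley's hyperdeterminants}, Bull. Austral. Math. Soc. \textbf{57} (1998).
\bibitem{GK} \"O.~G\"urdo\u{g}an and V.~Kazakov, \emph{New integrable 4D quantum field theories from strongly deformed planar $\mathcal N=4$ supersymmetric Yang--Mills theory}, Phys. Rev. Lett. \textbf{117} (2016).
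\bibitem{HSSY} S.~Hu, O.~Schnetz, J.~Shaw and K.~Yeats, \emph{Further investigations into the graph theory of $\phi^4$-periods and the $c_2$ invariant}. arXiv:1812.08751.
\bibitem{LV} M.~Las Vergnas, \emph{Le polyn\^ome de Martin d'un graphe eul\'erien}, Ann. Discrete Math. \textbf{17} (1983).
\bibitem{PY} E.~Panzer and K.~Yeats, \emph{Feynman symmetries of the Martin and $c_2$ invariants of regular graphs}. arXiv:2304.05299.
\bibitem{Sch11} O.~Schnetz, \emph{Quantum field theory over $\F_q$}, Electron. J. Combin. \textbf{18} (2011).
\bibitem{Sch21} O.~Schnetz, \emph{Geometries in perturbative quantum field theory}. arXiv:1905.08083.
\bibitem{SY} O.~Schnetz and K.~Yeats, \emph{$c_2$ invariants of hourglass chains via quadratic denominator reduction}, SIGMA \textbf{17} (2021), 100. arXiv:2102.12383.
\bibitem{Y16} K.~Yeats, \emph{A few $c_2$ invariants of circulant graphs}. arXiv:1507.06974.
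\bibitem{Y18} K.~Yeats, \emph{A study on prefixes of $c_2$ invariants}. arXiv:1805.11735.
\end{thebibliography}

\end{document}
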